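\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Unitary Langlands-Vogan Parameters for Nonlinear Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arthur predicted that the Langlands quotient attached to a tempered parameter and to an $SL(2)$ in its centralizer is unitary. For linear real groups this is now a theorem. We prove it for the nonlinear double cover of every simple real group, for all genuine tempered parameters and all $SL(2)$'s. The proof combines residues of metaplectic Eisenstein series, lifting of characters and cohomological induction.
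\end{abstract}
\maketitle

\section*{Introduction}
Let $\mathbf G$ be a simply connected, absolutely simple algebraic group over $\R$. Suppose that $\mathbf G(\R)$ is not simply connected, and let $G$ be its connected double cover. The group $G$ is not linear, and unless it is of Hermitian type it is the universal cover. A representation is genuine if the kernel $\{\pm1\}$ of the covering acts by the sign character. Every irreducible genuine admissible representation is a summand of a Langlands quotient $J(\sigma,x)$. Here $MAN$ is a cuspidal parabolic subgroup, $\sigma$ is a genuine discrete series representation of $M$, and $x\in\f a^*_\C$. For $\mu\in\f a^*$ the representation $J(\sigma,i\mu)$ is tempered. The unitarity problem asks for which $\nu\in\f a^*$ the representation $J(\sigma,i\mu+\nu)$ is still unitary.

For linear groups, Arthur \cite{Ar} predicted that this happens whenever $\nu$ comes from an $SL(2)$ in the centralizer of the tempered parameter. He \cite{He} proved a family of cases for $SO(p,q)$, using invariant tensor products and Howe's correspondence. Adams, Ionov, Mason-Brown and Vogan \cite{AIMV} have now proved the prediction for all linear groups, and in fact for whole Arthur packets. They reduce it to special unipotent representations, whose unitarity had been established type by type. These results concern linear groups. Our purpose is to prove the prediction for $G$.

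To state the theorem we need the centralizer. Call every root long in the simply laced types and in $G_2$. Put $n_\alpha=2$ if $\alpha$ is long and $n_\alpha=1$ if $\alpha$ is short. The cover is nontrivial over the $SL(2,\R)$ of a real root $\alpha$ exactly when $\alpha$ is long (\cite[\S3]{AH}). For a short real root, let $m_\alpha\in G$ be the image of $-I\in SL(2,\R)$.

Let $T$ be a compact Cartan subgroup of $M$, and let $\lambda$ be the Harish-Chandra parameter of $\sigma$. The centralizer $L$ of $\lambda$ in $G$ is quasisplit, and $TA$ is a maximally split Cartan subgroup of $L$. Vogan's classification attaches to $\sigma$ an irreducible genuine representation $\delta$ of $T$ (see \ref{coh}). For each indivisible root $a$ of $A$ in $L$, choose a root $\alpha$ of $TA$ in $L$ that restricts to $a$, and put
$$\check a=n_\alpha\alpha^\vee|_{\f a^*}.$$
Call $a$ \emph{bad} if $\alpha$ is real and short and $\delta(m_\alpha)=-1$. Otherwise call it \emph{good}. The $\check a$ with $a$ good and $\check a(\mu)=0$ form a root system. Let $\f c(\sigma,\mu)$ be the complex reductive Lie algebra with these roots and with Cartan subalgebra $\f a_\C^*$.

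\begin{Theorem}\label{main}
Let $\sigma$ be any genuine discrete series representation of $M$, and let $\mu\in\f a^*$. Let $\nu\in\f a^*$ be the image of $\diag(\frac12,-\frac12)$ under a homomorphism $\f{sl}(2,\C)\to\f c(\sigma,\mu)$. Then $J(\sigma,i\mu+\nu)$ is unitary.
\end{Theorem}

For a linear group, with all $n_\alpha=1$, the algebra $\f c(\sigma,\mu)$ is the centralizer of the tempered parameter. For $G$, the $n_\alpha\alpha^\vee$ are the roots of the dual group of the cover (\cite{We}, \cite{GG}). So Theorem \ref{main} is Arthur's conjecture for $G$, stated through Langlands parameters as in \cite{He}. Together with \cite{AIMV}, it settles this form of the conjecture for all connected simple Lie groups that are not of Hermitian type. We do not treat the additional members that an Arthur packet of $G$ should have, or covers of Hermitian groups of degree greater than two.

Some cases were known. Huang \cite{Hu} determined the unitary dual of the cover of $GL(n,\R)$. For $Mp(2n,\R)$ there is \cite{ABPTV}, and Li \cite{Li} has constructed Arthur packets. For other split groups, \cite{ABPTV} gives necessary conditions for the unitarity of pseudospherical representations. Theta representations of split groups, which correspond to $\lambda=0$ and the principal $SL(2)$, are residues of Eisenstein series (\cite{KP}, \cite{LS}). Further unipotent representations are treated in \cite{BTs} and \cite{DMB}.

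The plan is the following. Section 1 contains three lemmas on nilpotent elements. In Section 2 we review Langlands quotients, cohomological induction and coherent continuation. We also define \emph{basic triples} $(S,\delta,\nu)$. These are the cases of Theorem \ref{main} in which $\lambda=0$ and the $SL(2)$ is distinguished in a semisimple centralizer. Sections 3 and 4 prove the following.

\begin{Theorem}\label{second}
Let $(S,\delta,\nu)$ be a basic triple. Then every constituent of $J(\delta,\nu)$ occurs in a space of square integrable automorphic forms. If $S$ is not of type $E_8$, $F_4$ or $G_2$, then $J(\delta,\nu)$ is weakly unipotent.
\end{Theorem}

The three excluded types are never factors of a proper Levi subgroup. The first statement extends to covers the residue constructions of \cite{Mo}, \cite{Mi}, \cite{DHO} and \cite{KO}. As for the second, weak unipotence is known for many maximal ideals (\cite{BV}, \cite{MY}). Our difficulty is that the annihilator of $J(\delta,\nu)$ is not known beforehand. We find it by lifting a stable character from a linear group. Type $B$ needs a separate argument.

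In Section 5 we deduce Theorem \ref{main} by real and cohomological induction, the same two steps that are used in \cite{AIMV}. We then write out the case of the spin groups.

\subsection{Notations}
Representations are Harish-Chandra modules, and $\Dim$ is Gelfand-Kirillov dimension. Parabolic induction is normalized. The letter $F$ always denotes a finite dimensional representation. Lengths are taken with respect to the Killing form of $G$. If a Weyl group $W$ acts on a vector space, $W_x$ is the stabilizer of $x$. A vector is \emph{skew} for a reflection group if it transforms by $\sgn$. Standing conventions are set in boldface.

\section{Weighted Dynkin Diagrams}
{\bf In this section $\f c$ is a complex semisimple Lie algebra, $(e,h,f)$ is an $\f{sl}(2)$-triple in $\f c$, and $\nu=h/2$.} Fix a Cartan subalgebra containing $\nu$, and an invariant form that is positive definite on its real part. If $x\in\f c$ is semisimple with real eigenvalues, let $\f c_{\ge t}(x)$ be the sum of its eigenspaces with eigenvalue at least $t$. Recall that $e$ is distinguished if it commutes with no nonzero semisimple element.

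\subsection{Two Inequalities}
The first lemma is standard; compare \cite{KL}.

\begin{Lemma}\label{ineq}
Let $x\ne0$ be semisimple with real eigenvalues.
\begin{enumerate}
\item If $e\in\f c_{\ge1}(x)$, then $|x|\ge|\nu|$.
\item If $e\in\f c_{\ge0}(x)$, $[x,h]=0$ and $e$ is distinguished, then $(\nu,x)>0$.
\end{enumerate}
\end{Lemma}
Proof: Choose a compact form whose adjoint operation satisfies $e^*=f$ and $h^*=h$. Conjugate $x$ to a self-adjoint element by the unipotent radical of the parabolic subalgebra $\f c_{\ge0}(x)$. This changes neither $|x|$ nor the spaces $\f c_{\ge t}(x)$. In case (2) we can do this inside the centralizer of $h$, so that $(h,x)$ is also unchanged. Write $e=\sum e_j$ with $[x,e_j]=je_j$. Then
$$(h,x)=([x,e],f)=\sum_j j\|e_j\|^2,\qquad \sum_j\|e_j\|^2=(e,f)=\tfrac12(h,h).$$
Now (1) follows from the Cauchy-Schwarz inequality. In (2) we get $(h,x)\ge0$, and equality would force $[x,e]=0$. $\Box$

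\subsection{A Chern Class}
Let $C_0$ be the connected centralizer of $\nu$ and let $W_0$ be its Weyl group. Let $\mc I$ be the ideal of polynomials on the Cartan subalgebra generated by the $W_0$-invariants without constant term.

\begin{Lemma}\label{chern}
Suppose that $e$ is distinguished. Let $\f b$ be a Borel subalgebra containing the Cartan subalgebra. Let $P$ be the product of the roots that take the value $1$ on $\nu$ and are not roots of $\f b$. If $P\notin\mc I$, then $(\nu,x)>0$ for every nonzero $\f b$-dominant $x$.
\end{Lemma}
Proof: Let $V$ be the $1$-eigenspace of $\nu$ in $\f c$, and let $B_0$ be the Borel subgroup of $C_0$ cut out by $\f b$. The cohomology of $C_0/B_0$ is the polynomial ring modulo $\mc I$. The top Chern class of the bundle $C_0\times_{B_0}(V/V\cap\f b)$ is $\pm P$, which is nonzero. So the section defined by $e\in V$ has a zero. After conjugating the triple by $C_0$, we have $e\in\f b\subseteq\f c_{\ge0}(x)$. Apply Lemma \ref{ineq}(2). $\Box$

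\subsection{Macdonald Representations}\label{mac}
Let $W$ be the Weyl group of $\f c$, and let $\pi_\nu$ be the product of the positive roots that vanish on $\nu$. For any reflection subgroup $W'\supseteq W_\nu$, the span $E_\nu(W')$ of $W'\pi_\nu$ is an irreducible representation of $W'$, by a theorem of Macdonald. Its $W_\nu$-skew vectors are the multiples of $\pi_\nu$.

\begin{Lemma}\label{skew}
Suppose that all roots take integer values on $\nu$ and on $x$. If $E_\nu(W)$ has a nonzero $W_x$-skew vector, then $|x|\ge|\nu|$.
\end{Lemma}
Proof: Since $e$ is even, its orbit $\mc O$ is the Richardson orbit of $\f c_{\ge0}(\nu)$. So $E_\nu(W)$ is the Springer representation of $\mc O$ with the trivial local system (\cite{LSp}). By \cite{BM}, the $W_x$-skew part of the cohomology of a Springer fiber over $\mc O$ is zero unless $\mc O$ meets the nilradical of $\f c_{\ge0}(x)$. This nilradical is $\f c_{\ge1}(x)$. Apply Lemma \ref{ineq}(1). $\Box$

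\section{Representation Theory of the Double Cover}
The results of \ref{lv} and \ref{coh} hold for all groups in Harish-Chandra's class. We shall also apply them to Levi subgroups of $G$.

\subsection{Langlands-Vogan Quotients}\label{lv}
The \emph{exponent} of an irreducible or standard representation is the real part of its continuous parameter. Every composition factor of $\Ind_{MAN}^G\sigma\otimes e^x$ has an exponent of length at most $|\Re x|$. Equality holds exactly for the factors that contain a lowest $K$-type. {\bf We write $J(\sigma,x)$ for the direct sum of these factors.} When $\Re x$ is dominant, it is the image of Langlands' intertwining integral. See \cite{V79}, \cite[Ch.~IV]{BW} and \cite[Ch.~XI]{KV}. Comparing lengths of exponents gives the following.

\begin{Lemma}\label{stages}
Let $R\supseteq MA$ be a Levi subgroup of a parabolic subgroup. Then each constituent of $J(\sigma,x)$ is a subquotient of the representation induced from $J_R(\sigma,x)$.
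\end{Lemma}

\subsection{Cohomological Induction}\label{coh}
Let $\f q=\f l+\f u$ be the $\theta$-stable parabolic subalgebra defined by $\lambda$. Let $\mc L$ be the cohomological induction functor of \cite{KV}, in degree $\dim\f u\cap\f k$. We use the following facts from \cite[Theorem 5.80, Chs.~X and XI]{KV}.

There is an irreducible representation $\delta$ of $T$, with differential $\lambda-\rho(\f u)$, such that $\mc L(I(\delta,x))$ has the same composition factors as $\Ind_{MAN}^G\sigma\otimes e^x$. Here $I(\delta,x)$ is the principal series of $L$. Each lowest $K$-type $\tau$ comes from a lowest $(L\cap K)$-type $\tau_L$ of $I(\delta,x)$. For every subquotient $Z$ of $I(\delta,x)$, the bottom layer map is a natural isomorphism
$$\operatorname{Hom}_{L\cap K}(\tau_L,Z)\cong\operatorname{Hom}_K(\tau,\mc L Z).$$
We write $J(\delta,x)$ for the Langlands quotient of $I(\delta,x)$. Note that the differential of $\delta$ vanishes on $[\f l,\f l]\cap\f t$.

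\begin{Definition}
Let $Z$ be a module of finite length on which $[\f l,\f l]$ acts with a real infinitesimal character $\nu$. Then $Z$ is weakly unipotent if, for every $F$, all infinitesimal characters of $[\f l,\f l]$ in $Z\otimes F$ have length at least $|\nu|$.
\end{Definition}

\begin{Proposition}\label{induce}
Let $\nu\in\f a^*$ vanish on the center of $\f l$. If $J(\delta,\nu)$ is unitary and weakly unipotent, then $J(\sigma,\nu)$ is unitary.
\end{Proposition}
Proof: Since $(\lambda,\alpha)>0$ for the roots $\alpha$ of $\f u$, the module $J(\delta,\nu)$ is in the fair range. By Vogan's theorem (\cite[\S\S7--8]{V84}, \cite[Ch.~XII]{KV}), $\mc L$ takes a unitary, weakly unipotent module in this range to a unitary module. Take $\nu$ dominant for $L$. The image of $\mc L(I(\delta,\nu))\to\mc L(J(\delta,\nu))$ contains every lowest $K$-type, by the bottom layer isomorphism. So each constituent of $J(\sigma,\nu)$ is a subquotient of a unitary module. $\Box$

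\subsection{Coherent Families}\label{families}
Let $X$ be the weight lattice and let $\nu$ be real. Let $W'$ be the integral Weyl group, with positive roots chosen so that $\nu$ is dominant. A coherent family assigns to each $x\in\nu+X$ a complex virtual character $\Theta(x)$ with infinitesimal character $x$. It must satisfy $\Theta(x)\otimes F=\sum\Theta(x+\xi)$, where $\xi$ runs over the weights of $F$. The group $W'$ acts on coherent families through its action on $x$.

The families that are irreducible at regular dominant points form a basis. Each irreducible $Y$ with infinitesimal character $\nu$ is the value at $\nu$ of exactly one of them, $\Theta_Y$. The remaining ones vanish at $\nu$. Let $q_Y$ be the Goldie rank polynomial of the annihilator of $Y$. We use three facts (\cite{Jo}, \cite{Ja}, \cite[\S5]{BV}, \cite{Lu}).
\begin{enumerate}
\item[(G1)] The polynomial $q_Y$ generates a special representation $\rho_Y$ of $W'$, which determines $\Dim Y$. For a simple integral root $\beta$, the following are equivalent: $q_Y$ is $s_\beta$-skew; $\Theta_Y$ is $s_\beta$-skew; $\Theta_Y$ vanishes at a dominant point that is singular for $\beta$ alone.
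\item[(G2)] Every infinitesimal character in $Y\otimes F$ has a representative $x=\nu+\xi$, with $\xi$ a weight of $F$, such that $q_Y(x)\ne0$.
\item[(G3)] The special representation attached to the maximal ideal with infinitesimal character $\nu$ lies in the Lusztig family of $E_\nu(W')\otimes\sgn$. It equals $E_\nu(W')\otimes\sgn$ if $W'$ has no factor of type $E_7$ or $E_8$.
\end{enumerate}

\begin{Lemma}\label{maximal}
Suppose that a coherent family $\Theta$ generates a copy of $E_\nu(W')\otimes\sgn$. Then every irreducible character occurring in $\Theta(\nu)$ has maximal annihilator.
\end{Lemma}
Proof: We work at a regular dominant point, where the group algebra of $W'$ acts by virtual projective functors. Let $Y$ be irreducible and let $\mc A=U(\f g)/\operatorname{Ann}Y$. Call a Harish-Chandra module \emph{small} if its dimension is less than $\Dim Y$. Call a Harish-Chandra bimodule small if its dimension is less than $\Dim\mc A=2\Dim Y$.

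Let $\mc B$ be a Harish-Chandra bimodule that is a right $\mc A$-module. It has a resolution by bimodules $F\otimes\mc A$, so each $\Tor_i^{\mc A}(\mc B,Y)$ has finite length. It is killed by the left annihilator of $\mc B$. Hence it is small if $\mc B$ is small.

We claim that it is also small if $i>0$. We may assume that $\mc B$ is simple and not small. Then $\mc B$ is torsion free over the prime noetherian ring $\mc A$. So $\mc R=\operatorname{End}_{\mc A}(\mc B)$ is a prime Goldie ring, and the endomorphisms that factor through a free module form a nonzero ideal $\mc R_0$. The ring $\mc R$ embeds in some $\mc B\otimes F^*$, so it is finite over the image $\mc A'$ of $U(\f g)$. Thus $\Dim\mc R/\mc R_0<\Dim\mc R=\Dim\mc A'$, and $\mc R_0\cap\mc A'\ne0$. This nonzero ideal of the prime ring $\mc A'$ kills $\Tor_i$ for $i>0$, which proves the claim.

It follows that $\mc B\mapsto\mc B\otimes_{\mc A}Y$ is well defined on Grothendieck groups modulo small objects. It commutes with projective functors and takes $\mc A$ to $Y$. Let $z$ be the central idempotent of $E_\nu(W')\otimes\sgn$. Modulo small bimodules, $[\mc A]$ lies in the two-sided cell representation attached to $\rho_Y$. So if $\rho_Y$ is not in the family of $E_\nu(W')\otimes\sgn$, then $z[\mc A]$ is small, and therefore $z[Y]$ is small.

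Now $z\Theta=\Theta$. Hence at least one of the $Y$ of largest dimension occurring in $\Theta$ has $\rho_Y$ in this family. By (G1) and (G3), for every $Y$ occurring in $\Theta(\nu)$, the dimension of $U(\f g)/\operatorname{Ann}Y$ is at most that of the quotient by the maximal ideal. So $\operatorname{Ann}Y$ is that ideal. $\Box$

\begin{Lemma}\label{tau}
Let $\beta$ be a simple root of a component of the integral root system on which $\nu$ is regular. Let $Y$ be an irreducible subquotient of a parabolically induced representation $\Ind Y_1$, where $Y_1$ is irreducible with infinitesimal character $\nu$. Suppose that $\beta$ is a root of the Levi subgroup and that $q_{Y_1}$ is $s_\beta$-skew. Then $q_Y$ is $s_\beta$-skew.
\end{Lemma}
Proof: The family $\Theta=\Ind\Theta_{Y_1}$ is $s_\beta$-skew. Choose dominant points $x_1,x_2\in\nu+X$, with $x_1$ regular and $x_2$ singular for $\beta$ alone. Translation from $\nu$ to $x_1$ and then to $x_2$ is exact. It takes $\Theta(\nu)$ to $\sum_{u\in W_\nu}\Theta(ux_2)$, which is zero because $W_\nu$ fixes $\beta$. So it kills $Y$. The translate of $Y$ to $x_1$ contains $\Theta_Y(x_1)$. Hence $\Theta_Y(x_2)=0$, and (G1) applies. $\Box$

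\subsection{Basic Triples}\label{basic}
Let $\mathbf S$ be simply connected, absolutely simple and quasisplit over $\R$. Let $S$ be the connected double cover of $\mathbf S(\R)$, with Borel subgroup $B=TAN$. Let $\delta$ be an irreducible genuine representation of $T$ with zero differential. Let $\f c$ be the Lie algebra with Cartan subalgebra $\f a_\C^*$ whose roots are the good $\check a$.

\begin{Definition}
The triple $(S,\delta,\nu)$ is basic if $\f c$ is semisimple and $\nu=h/2\in\f a^*$ for a triple $(e,h,f)$ with $e$ distinguished in $\f c$.
\end{Definition}

The existence of $\delta$ excludes a rank one subgroup $SU(2,1)$. Indeed, its real root would be long, so its inverse image would be connected. The circle in $SU(2,1)$ that centralizes $A$ generates the fundamental group. So $-1$ would lie in the identity component of $T$, where $\delta$ is trivial. {\bf Thus every rank one subgroup of $\mathbf S(\R)$ is $SL(2,\R)$ or $SL(2,\C)$.}

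\section{Eisenstein Series: Square Integrability and Nonvanishing}
Give $\mathbf S$ the $\Q$-structure that is split if $\mathbf S(\R)$ is split, and otherwise quasisplit with splitting field $\Q(i)$. The rank one subgroup of a root $a$ is $SL(2)$ over $k_a=\Q$ or $\Q(i)$. Let $\A_a$ be the adele ring of $k_a$.

Let $\widetilde S(\A)$ be the metaplectic double cover of $\mathbf S(\A)$ (\cite{De}, \cite{BD}). It splits over $\mathbf S(\Q)$ and over unipotent subgroups, and its real component is $S$. Let $\mathbf T$ be the maximal torus of the Borel subgroup and let $\widetilde T(\A)$ be its inverse image. The theory of \cite{MW} applies to $\widetilde S(\A)$. {\bf In this section $W$ is the restricted Weyl group, and $\eta$ is the quadratic character of $\Q(i)/\Q$.}

\subsection{The Inducing Data}\label{data}
For a simple root $a$ and $s\in\A_a^\times$, let $\tilde w_a$ and $\tilde h_a(s)$ be Steinberg's elements. For $\tilde t\in\widetilde T(\A)$ over $t$, they satisfy
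\begin{gather*}
\tilde h_a(s)\tilde h_a(s')=(s,s')_a\,\tilde h_a(ss'),\qquad
[\tilde t,\tilde h_a(s)]=(\alpha(t),s)_a,\\
\tilde w_a\tilde t\tilde w_a^{-1}=\tilde t\,\tilde h_a(\alpha(t)^{-1}).
\end{gather*}
Here $(\ ,\ )_a$ is the product of the quadratic Hilbert symbols of $k_a$ if $n_\alpha=2$, and is trivial if $n_\alpha=1$.

Let $\mathbf T'$ be the torus whose cocharacter lattice is spanned by the $n_\alpha\alpha^\vee$. Then $\mathbf T'(\A)=\prod\A_a^\times$, the product being over the simple roots. Define
$$\kappa:\mathbf T'(\A)\to\widetilde T(\A),\qquad \kappa((s_a))=\prod_a\tilde h_a(s_a^{n_\alpha}).$$
The three relations show, in turn, that $\kappa$ is a homomorphism on each factor, that its image is central, and that it is $W$-equivariant. Each root $a$ gives a map $\check a:\A_a^\times\to\mathbf T'(\A)$. For a real root, equivariance shows that $\kappa(\check a(-1))$ at the real place is $1$ if $a$ is long and $m_\alpha$ if $a$ is short. Hence the character $\delta\circ\kappa\circ\check a$ is trivial exactly when $a$ is good. Bad roots occur only for split $S$. In that case the good roots are cut out by a sign character of the lattice spanned by the $\check a$.

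Let $\chi$ be the automorphic character of $\mathbf T'(\A)$ that is $1$ on the good simple factors and $\eta$ on the bad ones. Then $\chi_\infty=\delta\circ\kappa$. For every root $a$, the character $\chi_a=\chi\circ\check a$ is $1$ or $\eta$, so it is determined by its real component. Thus
\begin{equation}\label{chia}
\chi_a=1\ \text{ if $a$ is good},\qquad \chi_a=\eta\ \text{ if $a$ is bad}.
\end{equation}

\begin{Lemma}
There is an irreducible genuine automorphic representation $\tau=\otimes\tau_v$ of $\widetilde T(\A)$ with $\tau\circ\kappa=\chi$ and $\tau_\infty=\delta$.
\end{Lemma}
Proof: The character $\chi$ is trivial on the kernel of $\kappa$. So it defines a genuine character of $C=\kappa(\mathbf T'(\A))\times\{\pm1\}$. An element of $k_a^\times$ that is a square at all finite places is a square. This has two consequences. First, $\mathbf T(\Q)\cap C=\kappa(\mathbf T'(\Q))$, and $\chi$ is trivial on this group. Second, the finite group $\widetilde T(\R)/C_\infty$ embeds in the profinite group $\mathbf T(\Q)C\backslash\widetilde T(\A)$.

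Consider the smooth functions on $\mathbf T(\Q)\backslash\widetilde T(\A)$ that transform by $\chi$ under $C$. By these two facts, restriction maps this space onto $\Ind_{C_\infty}^{\widetilde T(\R)}\chi_\infty$, which contains $\delta$. The space is a direct sum of irreducible unitary representations. One of them has real component $\delta$. $\Box$

\subsection{Square Integrability}
{\bf Let $(S,\delta,\nu)$ be basic, and choose $B$ so that $\nu$ is dominant.} For a $K$-finite vector $\phi$ in the representation induced from $\tau$, let $E(\phi,x)$ be the Eisenstein series. Its constant term along $B$ is $\sum_{w\in W}M(w,x)\phi$. The operator $M(w,x)$ is a product of rank one operators $M_a(\check a(x))$, over the $a>0$ with $wa<0$. Let $V$ be a large finite set of places containing $\infty$, $2$ and $3$. On vectors unramified outside $V$, the Gindikin-Karpelevich formula for covers of $SL(2)$ (\cite{Ga}) gives
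\begin{equation}\label{gk}
M_a(s)=r_a(s)\bigotimes_{v\in V}M_{a,v}(s),\qquad r_a(s)=\frac{L^V(s,\chi_a)}{L^V(s+1,\chi_a)}.
\end{equation}

The local operators converge for $s>0$. The functions $\zeta(s)$ and $L(s,\eta)$ have no positive real zeros, and $\zeta_{\Q(i)}$ is their product. So by (\ref{chia}), $r_a$ is finite and nonzero for $s>0$, except for a simple pole at $s=1$ when $a$ is good. At $s=0$ the operator $M_a$ is holomorphic and unitary (\cite[Ch.~IV]{MW}).

Let $\Sigma_j$ be the set of good positive roots with $\check a(\nu)=j$. Put
$$\Pi=\prod_{a\in\Sigma_0}\check a,\qquad D=\prod_{a\in\Sigma_1}(\check a-1),\qquad P_w=\prod_{a\in\Sigma_1,\ wa>0}\check a.$$
Near $\nu$, the operator $D(x)M(w,x)$ is $P_w(x-\nu)$ times a holomorphic operator. The singularities of an Eisenstein series are those of its constant terms. So $D(x)E(\phi,x)$ is holomorphic at $\nu$. Let $\partial(\Pi)$ be the constant coefficient differential operator attached to $\Pi$ by the inner product. For a polynomial $b$, define the automorphic form
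$$\mc E_b(\phi)=\partial(\Pi)\big[b(x)D(x)E(\phi,x)\big]\Big|_{x=\nu}.$$

\begin{Proposition}\label{L2}
The form $\mc E_b(\phi)$ is square integrable.
\end{Proposition}
Proof: Use the notation of Lemma \ref{chern} for $\f c$. The polynomial $\Pi$ is $W_0$-harmonic. So $\partial(\Pi)$, followed by evaluation at $0$, kills all holomorphic multiples of elements of $\mc I$. Hence the term $w$ contributes to the constant term of $\mc E_b(\phi)$ only if $P_w\notin\mc I$.

For such $w$, apply Lemma \ref{chern} to the Borel subalgebra whose roots are the good $\check a$ with $wa<0$. If $y\ne0$ is $B$-dominant, then $-w^{-1}y$ is dominant for this Borel subalgebra. So $(w\nu,y)<0$. The form $\mc E_b(\phi)$ has cuspidal support on $B$, and its exponents are among these $w\nu$. Langlands' criterion (\cite[I.4.11]{MW}) now applies. $\Box$

\subsection{Nonvanishing}
The terms of the constant term could cancel. We use the prime $3$ to isolate one of them.

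\begin{Theorem}\label{unitary}
Let $(S,\delta,\nu)$ be basic. Then every constituent of $J(\delta,\nu)$ occurs in the square integrable automorphic forms on $\widetilde S(\A)$. In particular, $J(\delta,\nu)$ is unitary.
\end{Theorem}
Proof: Write the longest element of $W$ as $w_0=w_1u$, where $u$ is the longest element of $W_\nu$. Factor $M(w_0,x)$ accordingly.

Let $a>0$ satisfy $\check a(\nu)=0$. Let $m_{a,v}$ be the order of the pole of $M_{a,v}$ at $0$. Since $M_a(0)$ is unitary, (\ref{gk}) shows that $r_a$ vanishes at $0$ to order exactly $\sum_{v\in V}m_{a,v}$. It also shows that $s^{m_{a,v}}M_{a,v}(s)$ is injective at $s=0$. Comparing $K_v$-types, we see that this operator is bijective. Thus
$$\overline M_v(x)=M_v(w_0,x)\prod_{a>0,\ \check a(\nu)=0}\check a(x)^{m_{a,v}}$$
is holomorphic at $\nu$. Its value at $\nu$ is an isomorphism followed by the convergent integral $M_v(w_1,\nu)$. So $\overline M_v(\nu)\ne0$, and the image of $\overline M_\infty(\nu)$ is $J(\delta,\nu)$.

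The prime $3$ is inert in $\Q(i)$, so $k_a$ has one place over $3$. Let $q$ be the order of its residue field. The tail of the integral $M_{a,3}(s)$ is a geometric series with ratio $\chi_{a,3}(3)q^{-s}$, and $\eta_3(3)=-1$. Hence $m_{a,3}\le1$ if $a$ is good, and $m_{a,3}=0$ if $a$ is bad. So $b=\Pi/\prod\check a^{m_{a,3}}$ is a polynomial. For this $b$,
\begin{equation}\label{top}
b(x)D(x)M(w_0,x)=c(x)\,\Pi(x)\;M_3(w_0,x)\otimes\bigotimes_{v\in V,\ v\ne3}\overline M_v(x),
\end{equation}
where $c$ is holomorphic and nonzero at $\nu$.

Choose $\phi_3$ supported in $B_3w_0N_0$ and constant and nonzero on $\tilde w_0N_0$, where $N_0$ is a small compact open subgroup of $N(\Q_3)$. For $w\ne w_0$, the function $M_3(w,x)\phi_3$ vanishes on $\widetilde T(\Q_3)$, because the integral misses the open Bruhat cell. The values of $M_3(w_0,x)\phi_3$ on $\widetilde T(\Q_3)$ are entire in $x$ and nonzero.

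Let $g_f$ be a finite adelic point whose component at $3$ lies in $\widetilde T(\Q_3)$. On $Sg_f$, only $w_0$ contributes to the constant term of $\mc E_b(\phi)$. By (\ref{top}), all the derivatives must fall on $\Pi$. So this constant term is
\begin{equation}\label{ct}
g\longmapsto c(\nu)\,(\partial(\Pi)\Pi)\ \ell\big((\overline M_\infty(\nu)\phi_\infty)(g)\big)\qquad(g\in S).
\end{equation}
Here $\partial(\Pi)\Pi>0$, and $\ell$ is a linear form on the space of $\delta$ that depends on $g_f$ and on the finite components of $\phi$. At the finite places $v\ne3$, choose $\phi_v$ and $g_v$ with $(\overline M_v(\nu)\phi_v)(g_v)\ne0$. A nonzero vector in $\tau$ is a nonzero function on $\widetilde T(\A)$. So after translating $g_f$ by a finite adelic point of the torus, we have $\ell\ne0$.

Let $\phi_\infty$ vary. Since $\delta$ is irreducible, the functions (\ref{ct}) form a module isomorphic to $J(\delta,\nu)$. The forms $\mc E_b(\phi)$ generate a $(\f s,K)$-module of square integrable automorphic forms, by Proposition \ref{L2}. This module is unitary and semisimple. Taking the constant term and restricting it to $Sg_f$ is equivariant. So $J(\delta,\nu)$ is a subquotient of this module. $\Box$

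\section{Lifting of Characters: Weak Unipotence}
{\bf Let $(S,\delta,\nu)$ be a basic triple, not of type $E_8$, $F_4$ or $G_2$. Let $\f h$ be the complexified Lie algebra of $TA$, and let $W$ be the complex Weyl group.} Let $\check{\f s}$ be the Lie algebra with Cartan subalgebra $\f h^*$ and roots $n_\alpha\alpha^\vee$. By \ref{data}, $\f c$ is one of the following subalgebras of $\check{\f s}$.
\begin{enumerate}
\item In types $A$, $D$, $E$, it is the fixed subalgebra of the pinned automorphism that defines $\mathbf S$.
\item In type $C_r$, it is $\f{sp}(2k)\times\f{sp}(2r-2k)\subseteq\f{sp}(2r)$.
\item In type $B_r$, it is $\f{so}(2r+1)$ or $\f{so}(2r)\subseteq\f{so}(2r+1)$.
\end{enumerate}
We count $B_2$ as $C_2$. In each case a distinguished $e\in\f c$ is even in $\check{\f s}$. For the classical types, this is because its Jordan blocks all have the same parity. For $F_4\subset E_6$, the roots of $E_6$ restrict to roots of $F_4$. So the roots of $\check{\f s}$ are integral on $\nu+X$.

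\subsection{A Stable Coherent Family}
Suppose that $S$ is not of type $B$. Let $S'=\mathbf S(\R)$ in types $A$, $D$, $E$, and let $S'=SO(r+1,r)$ in type $C_r$. Then $S'$ is quasisplit with dual Lie algebra $\check{\f s}$. {\bf We parametrize the infinitesimal characters of $S'$ by the Cartan subalgebra $\f h^*$ of $\check{\f s}$.} In types $A$, $D$, $E$, this is half of the usual parameter.

We use the lifting theorems of Adams and Herb (\cite[\S\S10--19]{AH}) and of Adams (\cite{Ad}). They give a linear map from stable virtual characters of $S'$ to genuine virtual characters of $S$, of the form
\begin{equation}\label{lift}
\Lift(\Theta)(g)=\sum_{g'}\Delta(g',g)\Theta(g').
\end{equation}
In types $A$, $D$, $E$, the sum is over the square roots of the image of $g$. In type $C$, there is one term, and $g'$ has the eigenvalues of $g$ together with $1$. The map preserves infinitesimal characters. It takes a stable standard character to a combination of standard characters with the same continuous parameter. On principal series it acts as follows.
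\begin{enumerate}
\item In type $C$, $I(\delta,x)$ is the lift of a principal series $I(\delta',x)$. Here $\delta'$ is a product of signs $\epsilon_i$, and $\delta(m_\alpha)=\epsilon_i\epsilon_j$ for $\alpha=e_i\pm e_j$.
\item In types $A$, $D$, $E$, exactly one $\delta'$ with zero differential has $\Lift I(\delta',x)\ne0$. This lift is a nonzero multiple of the sum of the $I(\delta,x)$ over all genuine $\delta$ with zero differential. Lifting commutes with induction, so the case of $SL(2,\R)$ shows that $\delta'(\alpha^\vee(-1))=1$ for each real simple root. Thus $\delta'$ is trivial.
\end{enumerate}
In both cases the centralizer of the Langlands parameter of $I(\delta',0)$ has Lie algebra $\f c$. Together with $(e,h,f)$, this parameter defines a unipotent Arthur parameter $\psi$ of $S'$.

\begin{Lemma}\label{stable}
There is a coherent family $\Theta$ of stable virtual characters of $S'$ with the following properties.
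\begin{enumerate}
\item $\Theta(\nu)-I(\delta',\nu)$ is a combination of stable standard characters with exponents shorter than $\nu$.
\item The $W$-module generated by $\Theta$ is isomorphic to $E_\nu(W)\otimes\sgn$, and $\Theta$ corresponds to $\pi_\nu$.
\end{enumerate}
\end{Lemma}
Proof: We use the construction of the stable character $\eta_\psi$ in \cite[Chs.~19, 22, 27]{ABV}, in the form described in \cite{BT}. The parameter $\psi$ gives a symmetric subgroup $\check K$ of the dual group. It also gives a closed $\check K$-orbit in the partial flag variety defined by $\nu$, and $\eta_\psi$ is the microlocal multiplicity along this orbit. Its part on $S'$ has property (1), because the other stable standard characters in it belong to orbits that are not closed.

Let $Q$ be the inverse image of this orbit in the full flag variety. Let $\mc Z$ be the span of the closures of the conormal bundles of the $\check K$-orbits there. Through the characteristic cycle map, a linear form on $\mc Z$ gives a stable virtual character with regular infinitesimal character, and hence a stable coherent family. This assignment is $W$-equivariant up to $\sgn$ (\cite{V82}, \cite{Ta}). The coefficient $m_Q$ of the conormal bundle of $Q$ gives a family with value $\eta_\psi$ at $\nu$. Let $\Theta$ be its average over $W_\nu$. It has the same value at $\nu$, and it comes from the $W_\nu$-skew part $m$ of $m_Q$.

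The moment map filters $\mc Z$ by $W$-submodules. The subquotient for a nilpotent orbit $\check Ke'$ is the space of invariants of the stabilizer $\check K_{e'}$ in the top homology of the Springer fiber of $e'$ (see \cite{BT}). Let $\mc O$ be the orbit of $e$ in $\check{\f s}$. We examine $m$ on each isotypic component.

A Springer representation attached to an orbit outside $\overline{\mc O}$ has no $W_\nu$-skew vector, so $m$ vanishes on it. The moment image of the conormal bundle of $Q$ is the closure of $\check Ke$. So $m$ also vanishes on the representations attached to $\overline{\mc O}-\mc O$. Over $e$, this conormal bundle consists of the Borel subalgebras of the Jacobson-Morozov parabolic subalgebra of $e$. This component of the Springer fiber is stable under the full centralizer of $e$. So $m$ vanishes on the representations attached to nontrivial local systems on $\mc O$.

Thus $m$ is $E_\nu(W)$-isotypic. The $W_\nu$-skew vectors in $E_\nu(W)$ are the multiples of $\pi_\nu$, and (2) follows. $\Box$

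\subsection{Types $A$, $C$, $D$ and $E$}
\begin{Theorem}\label{acde}
Suppose that $S$ is not of type $B$. Let $Y$ be a constituent of $J(\delta,\nu)$. Then $Y$ has maximal annihilator, $\rho_Y=E_\nu(W')\otimes\sgn$, and $Y$ is weakly unipotent.
\end{Theorem}
Proof: Put $\widetilde\Theta(x)=\Lift\Theta(x)$ for $x\in\nu+X$. In (\ref{lift}), the character of $F$ at $g$ equals the value at $g'$ of the virtual finite dimensional character of $S'$ with the same weights. So $\widetilde\Theta$ is a coherent family for $S$. The passage from $\Theta$ to $\widetilde\Theta$ commutes with the integral Weyl group $W'$ of $S$.

By Lemma \ref{stable}(1) and \ref{lv}, $Y$ occurs in $\widetilde\Theta(\nu)$ with a nonzero coefficient. By Lemma \ref{stable}(2), $\widetilde\Theta$ generates $E_\nu(W')\otimes\sgn$. Lemma \ref{maximal} shows that $\operatorname{Ann}Y$ is maximal. In type $E_7$ some coroot takes the value $\frac12$ on $\nu$. So $W'$ never has a factor $E_7$ or $E_8$, and (G3) gives $\rho_Y$.

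Take an infinitesimal character in $Y\otimes F$, represented by $x$ as in (G2). Evaluation at $x$ is a nonzero $W_x$-invariant linear form on $\rho_Y$. So $E_\nu(W')\subseteq E_\nu(W)$ has a nonzero $W_x$-skew vector. Lemma \ref{skew}, applied to $\check{\f s}$, gives $|x|\ge|\nu|$. $\Box$

\subsection{Type $B$}
Let $S$ be of type $B_r$ with $r\ge3$. Write $2\nu=(a_1,\dots,a_r)$ in the standard coordinates. In \emph{Case I}, $\f c=\f{so}(2r+1)$ and the short roots are good. In \emph{Case II}, $\f c=\f{so}(2r)$ and the short roots are bad.

The Jordan blocks $d_1>\dots>d_k$ of $e\in\f c$ are odd. The number $k$ is odd in Case I and even in Case II. Up to order and signs, the $a_i$ consist of $1,2,\dots,(d_j-1)/2$ for each $j$, together with $[k/2]$ zeros. In Case II put $d_{k+1}=1$. Then $\sum d_j=2r+1$ in both cases. Put $t=(d_1-1)/2\ge2$.

\begin{Lemma}\label{class}
Fix a parity $c$. Let $S_c$ be the subgroup of type $B$ on the coordinates $t,\dots,1$; in Case II with $c$ odd, include one zero coordinate as well. Let $\Psi$ be the set of roots of $S_c$ supported on the coordinates of parity $c$. If $Y$ is a constituent of the Langlands quotient for $S_c$, then $q_Y$ is $W(\Psi)$-skew.
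\end{Lemma}
Proof: The set $\Psi$ is a component of the integral root system, and $\nu$ is regular on it. By Lemmas \ref{stages} and \ref{tau}, it suffices to treat each simple root $\beta$ of $\Psi$ in some Levi subgroup of $S_c$.

If $\beta$ is long, it joins two coordinates $a$ and $a-2$. The coordinates $a,a-1,a-2$ give a basic triple of type $A_2$ with regular $\nu$. There $\rho_Y=\sgn$ by Theorem \ref{acde}.

If $\beta$ is short, its coordinate $a$ is $1$ or $2$. In Case I with $a=1$, and in Case II with $a=2$, the Langlands quotient for the $SL(2,\R)$ of $\beta$ is finite dimensional. In Case I with $a=2$, use the coordinates $(2,1)$. In Case II with $a=1$, use $(1,0)$. Both give basic triples of type $C_2$ in which $s_\beta$ is central in $W'$ and fixes $\pi_\nu$. By Theorem \ref{acde}, $s_\beta$ acts on $\rho_Y$ by $-1$. $\Box$

\begin{Theorem}\label{typeb}
If $S$ is of type $B$, then $J(\delta,\nu)$ is weakly unipotent.
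\end{Theorem}
Proof: Let $F$ be irreducible, and let $x$ be an infinitesimal character in $J(\delta,\nu)\otimes F$. For $y\in\mathbb Z$, let $N(y)$ be the multiplicity of $y$ in the list $(\pm2x_1,\dots,\pm2x_r,0)$. We claim that
\begin{equation}\label{major}
\sum_y\min(j,N(y))\ge d_1+\dots+d_j\qquad\text{for all }j.
\end{equation}
The left side is the largest total size of $j$ disjoint sublists without repeated entries.

By Lemma \ref{stages}, for any Levi subgroup $R\supseteq TA$, a conjugate $\nu+\xi$ of $x$ occurs in $J_R(\delta,\nu)\otimes F$. Here $\xi$ is a weight of $F$. All coordinates of all $2\xi$ have the same parity $\epsilon$.

Two blocks $d,d'$ give a string $(d-1)/2,\dots,0,\dots,-(d'-1)/2$ of signed coordinates of $2\nu$, which uses one zero. The string defines a factor of type $A$ in a Levi subgroup. This factor carries a basic triple with $\rho_Y=\sgn$. By (G2), the corresponding coordinates of $\nu+\xi$ are distinct. With their negatives, they give two sublists without repeated entries, of total size $d+d'$.

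For even $j\le k$, use the strings of $(d_1,d_2),\dots,(d_{j-1},d_j)$. This proves (\ref{major}). In Case II, the last entry $0$ of the list then gives $j=k+1$.

Let $j\le k$ be odd, and fix a parity $c$. Let $R$ have the factor $S_c$ and the factors given by $(d_2,d_3),\dots,(d_{j-1},d_j)$. There are enough zeros for this. By Lemma \ref{class} and (G2), we can choose $\xi$ so that $\nu+\xi$ is also regular on $\Psi$. The coordinates belonging to $\Psi$ are then nonzero and distinct up to sign. They and their negatives form one more sublist without repeated entries. If $c+\epsilon$ is even, we add the last entry $0$ to it.

Keep only the entries of parity $c+\epsilon$ in these $j$ sublists. Their number is a lower bound for the part of the sum (\ref{major}) with $y\equiv c+\epsilon$, and it does not depend on $\xi$. Adding the bounds for the two parities gives $(2t+1)+d_2+\dots+d_j$. This proves (\ref{major}).

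Let $d'_j$ be the number of $y$ with $N(y)\ge j$. By (\ref{major}), the partition $(d'_j)$ of $2r+1$ dominates $(d_j)$. The squares of $d$ distinct integers add up to at least $(d^3-d)/12$, and this function is convex for $d\ge0$. In the standard norm we obtain
$$2|2x|^2=\sum_yN(y)y^2\ge\sum_j\frac{d_j'^3-d'_j}{12}\ge\sum_j\frac{d_j^3-d_j}{12}=2|2\nu|^2.\qquad\Box$$

Theorems \ref{unitary}, \ref{acde} and \ref{typeb} together prove Theorem \ref{second}.

\section{Unitary Langlands-Vogan Parameters}
\subsection{The General Case}
We now prove Theorem \ref{main}.

\begin{Theorem}[Theorem A]
Let $\sigma$ be a genuine discrete series representation of $M$ and let $\mu\in\f a^*$. Let $(e,h,f)$ be a triple in $\f c(\sigma,\mu)$ with $\nu=h/2\in\f a^*$. Then $J(\sigma,i\mu+\nu)$ is unitary.
\end{Theorem}
Proof: \emph{Step 1. Real induction.} Choose a maximal toral subalgebra $\f z$ of the centralizer of the triple. After conjugating by the centralizer of $h$, we may assume that $\f z\subseteq\f a_\C^*$. Then $\f z$ is the center of a Levi subalgebra $\f c_1$, the element $e$ is distinguished in $[\f c_1,\f c_1]$, and $\mu\in\f z$.

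Identify $\f a$ with $\f a^*$. Let $G_1\supseteq MA$ be the Levi subgroup that centralizes $\f z\cap\f a^*$. The character $e^{i\mu}$ extends to a unitary character of $G_1$. By Lemma \ref{stages}, it suffices to show that $J_{G_1}(\sigma,\nu)$ is unitary.

Let $L_1=L\cap G_1$. The representation of $T$ attached to $\sigma$ in $G_1$ differs from $\delta$ by a character of $L_1$. So it has the same values on the $m_\alpha$, and we call it $\delta$ again. The good roots of $L_1$ are exactly the roots of $\f c_1$. They have the same rank as the system of all restricted roots of $L_1$, and $\nu$ vanishes on the center of $\f l_1$.

\emph{Step 2. Cohomological induction.} If $L_1=G$, then $(G,\delta,\nu)$ is basic and Theorem \ref{unitary} finishes the proof. Suppose that $L_1\ne G$. By Proposition \ref{induce}, it suffices to show that $J_{L_1}(\delta,\nu)$ is unitary and weakly unipotent.

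The connected center and the analytic simple factors $S_i$ of $L_1$ generate a subgroup of finite index. On this subgroup, $J_{L_1}(\delta,\nu)$ is a direct sum of tensor products of a unitary character with Langlands quotients $J(\delta_i,\nu_i)$. Each $\delta_i$ has zero differential, and each $\nu_i$ comes from a distinguished triple. Both properties can be checked on the $S_i$ separately. Since $\mathbf G$ is simply connected, so is the algebraic group underlying $S_i$.

\emph{Step 3. The simple factors.} There are three possibilities.

(a) All roots of $S_i$ are short. Then $S_i$ is linear and of type $A$. The module $J(\delta_i,\nu_i)$ lies in the $L$-packet of a unipotent Arthur parameter whose $SL(2)$ is even. So it is special unipotent (\cite[Ch.~27]{ABV}). It is weakly unipotent by \cite[\S5]{BV} and unitary by \cite{AIMV}.

(b) $S_i$ is a complex group with long roots. Two isomorphic components of a proper subdiagram of a connected Dynkin diagram are of type $A$. So $S_i=SL(m,\C)$, $\delta_i$ is trivial, and $\nu_i=\rho/2$. The coordinates of $\rho/2$ form two strings of step one.

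If $m=2l+1$, then $J(\delta_i,\nu_i)$ is the spherical constituent of the representation induced from the trivial character of $GL(l+1)\times GL(l)$. If $m=2l$, it is induced from $|\det|_\C^{1/4}\otimes|\det|_\C^{-1/4}$ on $GL(l)\times GL(l)$. This lies in Stein's complementary series (\cite{V86}). In both cases the module is unitary.

Let $x$ be an infinitesimal character of one of the two factors $\f{sl}(m)$ in $J(\delta_i,\nu_i)\otimes F$. It comes from a finite dimensional representation of the Levi subgroup. So its coordinates are distinct within each block, and coordinates in different blocks differ by an element of $\frac12+\mathbb Z$. Thus $2x$ is regular and integral, and $|x|\ge|\rho/2|$.

(c) $S_i$ is absolutely simple and has a long root. Its highest root is real and long, so $S_i$ is nonlinear. Then $(S_i,\delta_i,\nu_i)$ is basic. It is not of type $E_8$, $F_4$ or $G_2$, because $L_1\ne G$. Theorem \ref{second} applies. $\Box$

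\subsection{Spin Groups}
We end with the counterpart of the main theorem of \cite{He}. No condition on the lowest $K$-types is needed. Orthogonal partitions occur for both parities of $p+q$, and the exponent is halved.

Let $G$ be the nonlinear double cover of $Spin(p,q)$, with $2\le p\le q$ and $p+q\ge5$. For $d\le p$, let $R$ be a Levi subgroup of type $GL(1)^d\times Spin(p-d,q-d)$. Let $A_d\cong\R^d$ be the vector subgroup of its first factor.

\begin{Corollary}
Let $\pi$ be an irreducible genuine tempered representation of $R$ that is trivial on $A_d$. Let $v\in\R^d$ be the image of $\diag(\frac12,-\frac12)$ under a homomorphism $\f{sl}(2,\C)\to\f{so}(2d,\C)$. Then the Langlands quotients of the representation induced from $\pi\otimes e^{v/2}$ are unitary.
\end{Corollary}
Proof: The representation $\pi$ is a summand of a representation induced from some $\sigma\otimes e^{i\mu}$, with $\sigma$ in the discrete series and $\mu$ trivial on $A_d$. The roots $\pm e_i\pm e_j$ with $i<j\le d$ are real, long and orthogonal to $\mu$. So they are good roots of $L$. The forms $2(\pm x_i\pm x_j)$ are therefore the roots of a subalgebra $\f{so}(2d,\C)$ of $\f c(\sigma,\mu)$. Apply Theorem A with $\nu=v/2$. $\Box$

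\end{document}
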